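\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Zyg}{L\sqrt{\log L}}
\DeclareMathOperator{\unc}{unc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Ave}{Ave}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Series of narrow operators]
{Series of narrow operators and the space $L\sqrt{\log L}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadets, Kalton and Werner proved that pointwise unconditional sums of
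hereditarily PP-narrow operators on $L_1$ are hereditarily PP-narrow. We show
that this holds on a rearrangement invariant space $E$ if and only if
$E\not\subset\Zyg$. For the sum to be PP-narrow it is then enough that
infinitely many partial sums are. We also find, for every $E$, the exact rate
at which the unconditional constants of $N$ blocks of the series may grow; on
$L_1$ it is $o(\sqrt N)$. Finally, we answer a question of the same authors by
constructing a space with the Daugavet property whose identity is an
unconditional sum of unconditional sums of rank-one operators.
\end{abstract}

\maketitle

\section{Introduction}

Pe{\l}czy\'nski \cite{Pel} showed that no Banach space with an unconditional
basis contains a copy of $L_1$. Kadets, Kalton and Werner \cite{KKW} traced
this fact to a stability property of a class of operators on $L_1$. The purpose
of the present paper is to find the limits of that stability property.

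Let $\mu$ be Lebesgue measure on $[0,1]$ and $\Sigma^+$ the family of sets of
positive measure. Throughout, $E$ is a rearrangement invariant (r.i.) space on
$[0,1]$ in the sense of \cite{LT}, not necessarily separable, and $X$ is a
Banach space. We write $\LL$ and $\KK$ for spaces of bounded and of compact
operators. For a space $\mathcal U$ of operators, $\unc(\mathcal U)$ consists
of the sums of the pointwise unconditionally convergent series with terms in
$\mathcal U$.

\begin{definition}
A \emph{sign on} $A\in\Sigma^+$ is a measurable function $f$ with
$|f|=\chi_A$ and $\int f\,d\mu=0$. Let $T\in\LL(E,X)$.

(a) $T$ is \emph{PP-narrow} if for all $A\in\Sigma^+$ and $\eps>0$ some sign
$f$ on $A$ satisfies $\|Tf\|\le\eps$.

(b) $T$ is \emph{hereditarily PP-narrow} (\emph{HPP-narrow}) if, in addition,
$f$ can be chosen measurable for any prescribed nonatomic $\sigma$-algebra of
measurable subsets of $A$.
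\end{definition}

The first notion is due to Plichko and Popov \cite{PP} and the second comes
from \cite{KKW}; the book \cite{PR} treats both. The main result of
\cite{KKW}, Theorem~4.3 there, says that a pointwise unconditional sum of
HPP-narrow operators on $L_1$ is HPP-narrow. Hence
$\unc(\dots(\unc(\KK(L_1,X))))$ contains no isomorphic embedding, and one
recovers Rosenthal's unpublished theorem that all operators from $L_1$ to a
space with an unconditional basis are PP-narrow. There is a counterpart for
$C(K)$-spaces in \cite{BKSSW}. The terms of the series cannot be assumed merely
PP-narrow, since Mykhaylyuk and Popov \cite{MP} found two PP-narrow operators
on $L_1$ whose sum is not PP-narrow. On $L_p$, $1<p<\infty$, the theorem fails
because the Haar system is unconditional. To our knowledge it has not been
established on any r.i.\ space other than $L_1$.

Our results compare two sequences, one attached to the series and one to the
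space. Let $\rho_1,\rho_2,\dots$ be the Rademacher functions and $E'$ the
associate space of $E$. The symbol $\Ave_\theta$ denotes the average over
$\theta\in\{-1,1\}^N$.

\begin{definition}
For $T_1,T_2,\ldots\in\LL(E,X)$ put $T_I=\sum_{n\in I}T_n$ and
\[
u_N=\sup_{I_1<\dots<I_N}\ \Ave_\theta
\Bigl\|\sum_{j=1}^N\theta_jT_{I_j}\Bigr\|,
\qquad
\gamma_N(E)=\Bigl\|\frac{\rho_1+\dots+\rho_N}{\sqrt N}\Bigr\|_{E'},
\]
where the supremum is over successive finite intervals of $\N$.
\end{definition}

The sequence $(u_N)$ is nondecreasing. It is bounded if $\sum T_n$ converges
pointwise unconditionally, by the uniform boundedness principle. Note also that
$\gamma_N(L_1)=\sqrt N$.

Section~2 contains an averaging inequality involving $\gamma_N(E)$. In
Section~3 we deduce the main result, Theorem~\ref{main}: \emph{if $T=\sum T_n$
pointwise weakly, infinitely many partial sums are PP-narrow (HPP-narrow), and}
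\begin{equation}\label{growth}
\liminf_{N\to\infty}\frac{u_N}{\gamma_N(E)}=0,
\end{equation}
\emph{then $T$ is PP-narrow (HPP-narrow).} On $L_1$ this replaces
unconditional convergence by $u_N=o(\sqrt N)$, and it yields PP-narrowness
without any hereditary assumption.

In Section~4 we prove that \eqref{growth} is optimal on every r.i.\ space
(Corollary~\ref{rates}). We also show that \emph{the theorems of
Kadets--Kalton--Werner and of Rosenthal hold on $E$ if and only if
$E\not\subset\Zyg$} (Theorem~\ref{char}). For instance, they hold on
$L(\log L)^a$ exactly when $0\le a<1/2$.

Questions (4) and (5) of \cite{KKW} concern another possible extension, to
spaces with the Daugavet property. In Section~5 we settle Question~(4) by
constructing such a space $Z$ with $\Id\in\unc(\unc(\KK(Z,Z)))$. We also answer
Question~(5) affirmatively for separable spaces.

All scalars are real.

\section{Rademacher systems in rearrangement invariant spaces}

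Let $f^*$ be the decreasing rearrangement of $|f|$. We shall use the standard
facts that conditional expectations are contractions on $E$ and that
\[
\|g\|_{E'}=\sup_{\|f\|_E\le1}\int fg\,d\mu
=\sup_{\|f\|_E\le1}\int_0^1f^*g^*\,dt;
\]
see \cite[Section~2.a]{LT}. Put
\[
\psi(t)=\sqrt{2\log(2/t)},\qquad \psi_N=\min\{\psi,\sqrt N\},\qquad
R_N=\frac{\rho_1+\dots+\rho_N}{\sqrt N}.
\]
The space $\Zyg$ consists of the functions for which the norm
$\int_0^1f^*\psi\,dt$ is finite. The dyadic step functions are dense in it.

Let $\EE_n$ be the conditional expectation with respect to
$\rho_1,\dots,\rho_n$, so that $\EE_0g=\int g\,d\mu$. We write
\[
d_n=\EE_n-\EE_{n-1},\qquad s(g)=\Bigl(\sum_{n\ge1}(d_ng)^2\Bigr)^{1/2}.
\]
The first two lemmas are essentially known, and we include the short proofs.
The first is the subgaussian inequality from \cite{CWW}. The second is a
quantitative form of a theorem of Rodin and Semenov \cite{RS}.

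\begin{lemma}\label{subg}
If $g\in L_2$, $\int g\,d\mu=0$ and $s(g)\le1$, then $g^*\le\psi$.
\end{lemma}

\begin{proof}
The function $|d_ng|$ depends only on $\rho_1,\dots,\rho_{n-1}$, and
\[
\EE_{n-1}e^{\lambda d_ng}=\cosh(\lambda d_ng)\le e^{\lambda^2(d_ng)^2/2}.
\]
So $\exp\bigl(\lambda\EE_ng-\frac{\lambda^2}2\sum_{k\le n}(d_kg)^2\bigr)$ is a
supermartingale, and Fatou's lemma gives
$\int e^{\lambda g}\,d\mu\le e^{\lambda^2/2}$ for all real $\lambda$. Hence
$\mu\{|g|>\lambda\}\le2e^{-\lambda^2/2}$ for $\lambda>0$.
\end{proof}

\begin{lemma}\label{gamma}
We have $\gamma_N(E)\le\|\psi_N\|_{E'}\le128\,\gamma_N(E)$. Consequently
$(\gamma_N(E))$ is bounded if $E\subset\Zyg$, and tends to infinity otherwise.
\end{lemma}

\begin{proof}
Lemma~\ref{subg} and $|R_N|\le\sqrt N$ give $R_N^*\le\psi_N$, which is the
first inequality.

A sum of $l$ Rademacher functions has fourth moment at most $3l^2$. By the
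Paley--Zygmund inequality and symmetry, it is at least $\sqrt l/2$ with
probability at least $3/32$. For $1\le k\le N$, split $\{1,\dots,N\}$ into $k$
sets with at least $N/(2k)$ elements each. Independence yields
\[
\mu\{R_N\ge\sqrt{k/8}\}\ge(3/32)^k>16^{-k}.
\]
Given $0<t<1$, choose $l\ge1$ with $16^{-l}\le t<16^{1-l}$ and put
$k=\min\{l,N\}$. Then $\psi_N(t)\le\sqrt{8k}\le8R_N^*(t/16)$. Therefore
\[
\int_0^1f^*\psi_N\,dt\le8\int_0^1f^*(t/16)R_N^*(t/16)\,dt
\le128\,\gamma_N(E)\|f\|_E .
\]

Finally, $\|\psi_N\|_{E'}$ increases to
$\sup_{\|f\|_E\le1}\int_0^1f^*\psi\,dt$. By the closed graph theorem this is
finite exactly when $E\subset\Zyg$.
\end{proof}

\begin{rem}
Let $E=L(\log L)^a$, $0\le a\le1/2$, normed by a multiple of
$\int_0^1f^*\psi^{2a}\,dt$. Then $\gamma_N(E)$ is of order $N^{1/2-a}$. The
upper bound follows from $\psi_N\le N^{1/2-a}\psi^{2a}$, and the lower bound
from testing $\psi_N$ against $\chi_{[0,e^{-N}]}$.
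\end{rem}

A \emph{Rademacher system on} $A\in\Sigma^+$ is a sequence of signs on $A$
which are independent for the normalised measure on $A$. The next inequality is
the reason for the appearance of $\gamma_N(E)$. A related averaging argument
was used by Montgomery-Smith and Semenov \cite{MSS} to study strictly singular
inclusions into $L_1$.

\begin{lemma}\label{ave}
If $r_1,\dots,r_N$ is a Rademacher system on $A$ and
$D_1,\dots,D_N\in\LL(E,X)$, then
\[
\Bigl\|\sum_{j=1}^ND_jr_j\Bigr\|\le\frac{\sqrt N}{\gamma_N(E)}\,
\Ave_\theta\Bigl\|\sum_{j=1}^N\theta_jD_j\Bigr\|.
\]
\end{lemma}

\begin{proof}
Conditioning a function $f$ on $R_N$ preserves $\int fR_N\,d\mu$ and does not
increase $\|f\|_E$. Hence there is a function $\varphi$ on the finite range of
$R_N$ such that
\[
\|\varphi(R_N)\|_E\le1,\qquad \int\varphi(R_N)R_N\,d\mu=\gamma_N(E).
\]
By symmetry, $\int\varphi(R_N)\rho_j\,d\mu=\gamma_N(E)/\sqrt N$ for every
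$j\le N$. Define
\[
f_\theta=\varphi\Bigl(\frac{\theta_1r_1+\dots+\theta_Nr_N}{\sqrt N}\Bigr)
\ \text{ on }A,\qquad f_\theta=0\ \text{ off }A.
\]
Then $f_\theta^*\le\varphi(R_N)^*$, so $\|f_\theta\|_E\le1$. For fixed $t\in A$
the vector $(\theta_jr_j(t))_{j\le N}$ runs through $\{-1,1\}^N$ together with
$\theta$. Thus $\Ave_\theta\theta_jf_\theta=\gamma_N(E)N^{-1/2}r_j$, and
\[
\frac{\gamma_N(E)}{\sqrt N}\sum_{j=1}^ND_jr_j
=\Ave_\theta\Bigl(\sum_{j=1}^N\theta_jD_j\Bigr)f_\theta .
\]
It remains to take norms.
\end{proof}

\section{Series of PP-narrow operators}

We first record that the elementary properties of HPP-narrow operators proved
in \cite{KKW} for $L_p$ remain valid in our setting.

\begin{lemma}\label{basic}
Suppose $E\not\subset\Zyg$. Then $\|\chi_B\|_E\to0$ as $\mu(B)\to0$, and the
HPP-narrow operators form a linear subspace of $\LL(E,X)$ containing
$\KK(E,X)$.
\end{lemma}

\begin{proof}
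If the first assertion failed, we would have $\|\chi_B\|_E\ge c>0$ for all
$B\in\Sigma^+$, and so $E\subset L_\infty\subset\Zyg$. It follows that
uniformly bounded, a.e.\ convergent sequences converge in $E$, and that every
functional on $E$ acts on bounded functions through an integrable density.
Infinite Rademacher systems are therefore weakly null in $E$. Every nonatomic
$\sigma$-algebra carries such a system, so compact operators are HPP-narrow.

Let $U_1,U_2$ be HPP-narrow, let $\Sigma_1$ be a nonatomic $\sigma$-algebra on
$A$, and let $\eps>0$. Choose a sign on $A$, then signs on each of the two sets
where it equals $1$ and $-1$, and so on. These signs $h_\alpha$ can be taken
$\Sigma_1$-measurable with $\sum_\alpha\|U_1h_\alpha\|\le\eps$. They generate a
nonatomic $\sigma$-algebra $\Sigma_2\subset\Sigma_1$. Take a
$\Sigma_2$-measurable sign $f$ on $A$ with $\|U_2f\|\le\eps$. By martingale
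convergence, $f=\sum a_\alpha h_\alpha$ boundedly and a.e., where
$|a_\alpha|\le1$ and the sum is taken generation by generation. Hence
$\|U_1f\|\le\eps$ and $\|(U_1+U_2)f\|\le2\eps$.
\end{proof}

In the rest of this section $T_n\in\LL(E,X)$, the series $Tf=\sum_nT_nf$
converges weakly for every $f\in E$, and $S_n=T_1+\dots+T_n$. The operator $T$
is then bounded.

Given a Rademacher system $(r_j)$ on $A$, we call functions
$\kappa_j\colon A\to\{-1,1\}$ \emph{predictable} if each $\kappa_j$ is a
function of $r_1,\dots,r_{j-1}$. In that case $(\kappa_jr_j)$ is again a
Rademacher system on $A$.

\begin{lemma}\label{block}
Suppose that infinitely many $S_n$ are PP-narrow. For all $A\in\Sigma^+$,
$N\in\N$ and $\eps>0$ there is a Rademacher system $r_1,\dots,r_N$ on $A$ such
that
\[
\Bigl\|T\sum_{j=1}^N\kappa_jr_j\Bigr\|\le\frac{\sqrt N\,u_N}{\gamma_N(E)}+\eps
\]
for all predictable $\kappa_1,\dots,\kappa_N$. If infinitely many $S_n$ are
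HPP-narrow, the $r_j$ can be chosen measurable for any given nonatomic
$\sigma$-algebra on $A$.
\end{lemma}

\begin{proof}
Let $J$ be the infinite set of indices in the hypothesis, and pick $n_0\in J$.
Suppose that $r_1,\dots,r_{j-1}$ and $n_{j-1}\in J$ have been chosen. These
functions divide $A$ into $2^{j-1}$ sets $F$ of equal measure. Choose a sign
$h_F$ on each of them so that
\[
\sum_F\|S_{n_{j-1}}h_F\|\le\frac{\eps}{2N},
\]
and put $r_j=\sum_Fh_F$. In the hereditary case, take the $h_F$ measurable for
the given $\sigma$-algebra. By Mazur's theorem, applied in a finite power of
$X$, some convex combination $\bar S_j$ of operators $S_k$ with $k>n_{j-1}$
satisfies
\[
\sum_F\|(T-\bar S_j)h_F\|\le\frac{\eps}{2N}.
\]
Choose $n_j\in J$ larger than all the indices $k$ that occur, and put
$D_j=\bar S_j-S_{n_{j-1}}$.

Each $D_j$ is a convex combination of operators $T_I$ with intervals
$I\subset(n_{j-1},n_j]$. By convexity,
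$\Ave_\theta\|\sum_j\theta_jD_j\|\le u_N$. If the $\kappa_j$ are predictable,
then $\kappa_jr_j=\sum_F\pm h_F$, so $\|(T-D_j)(\kappa_jr_j)\|\le\eps/N$. Now
apply Lemma~\ref{ave} to the Rademacher system $(\kappa_jr_j)$.
\end{proof}

As in \cite[Lemma~4.2]{KKW}, the sign that we need will come from a stopped
random walk. To estimate its image we write the stopped walk as the mean of two
unstopped ones.

\begin{thm}\label{main}
Let $E$ be an r.i.\ space, $X$ a Banach space, and $T_n\in\LL(E,X)$. Suppose
that $Tf=\sum_nT_nf$ weakly for every $f\in E$ and that
$\liminf_Nu_N/\gamma_N(E)=0$.

{\rm(a)} If infinitely many partial sums of the series are PP-narrow, then $T$
is PP-narrow.

{\rm(b)} If infinitely many partial sums are HPP-narrow, or if all the $T_n$
are HPP-narrow, then $T$ is HPP-narrow.
\end{thm}

\begin{proof}
If $E\subset\Zyg$, then $(\gamma_N(E))$ is bounded. As $(u_N)$ is
nondecreasing, the hypothesis forces $u_1=0$ and $T=0$. So we may assume that
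Lemma~\ref{basic} applies.

(a) Fix $A\in\Sigma^+$ and $\eps>0$. Choose $\eta\in(0,1)$ such that
$2\|T\|\,\|\chi_B\|_E\le\eps$ whenever $\mu(B)\le\eta^2$. Then choose $N$ with
\[
\eta\sqrt N\ge1,\qquad \frac{u_N}{\gamma_N(E)}\le\frac{\eps\eta}2 .
\]
Put $m=\lfloor\eta\sqrt N\rfloor$, so that $m\ge\eta\sqrt N/2$ and $m\ge1$.
Lemma~\ref{block} provides a Rademacher system $r_1,\dots,r_N$ on $A$ with
\begin{equation}\label{walk}
\Bigl\|T\sum_{j=1}^N\kappa_jr_j\Bigr\|\le m\eps+\eps\le2m\eps
\end{equation}
for all predictable $\kappa_j$.

On $A$, let $\tau$ be the first $j\le N$ with $|r_1+\dots+r_j|=m$, and let
$\tau=\infty$ if there is no such $j$. Put
\[
w=\sum_{j=1}^N\chi_{\{\tau\ge j\}}r_j,\qquad B=\{t\in A:\tau(t)=\infty\}.
\]
The functions $\kappa_j=2\chi_{\{\tau\ge j\}}-1$ are predictable, and
\[
w=\frac12\sum_{j=1}^Nr_j+\frac12\sum_{j=1}^N\kappa_jr_j .
\]
Hence $\|T(w/m)\|\le2\eps$ by \eqref{walk}. The summands defining $w$ are
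orthogonal and $|w|\le m$. Therefore
\[
N\mu(B)\le\sum_{j=1}^N\mu\{\tau\ge j\}=\int w^2\,d\mu\le m^2,
\]
and so $\mu(B)\le\eta^2$.

On $A\setminus B$ the function $w/m$ takes only the values $\pm1$. It takes
them on sets of equal measure, since $(r_j)$ and $(-r_j)$ have the same
distribution. Let $f$ agree with $w/m$ off $B$ and, if $\mu(B)>0$, with an
arbitrary sign on $B$. Then $f$ is a sign on $A$ and $|f-w/m|\le2\chi_B$.
Consequently $\|Tf\|\le3\eps$.

(b) By Lemma~\ref{basic}, the second hypothesis implies the first. Given a
nonatomic $\sigma$-algebra $\Sigma_1$ on $A$, repeat the proof of (a), choosing
both the $r_j$ and the sign on $B$ to be $\Sigma_1$-measurable.
\end{proof}

The same proof applies over any nonatomic probability space. The theorem of
\cite{KKW} is the case of (b) in which $E=L_1$ and the series converges
pointwise unconditionally.

\begin{cor}\label{iter}
If $E\not\subset\Zyg$, then every operator belonging to one of the spaces
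$\unc(\dots(\unc(\KK(E,X))))$ is HPP-narrow. In particular, none of them is an
isomorphic embedding.
\end{cor}

\begin{proof}
Compact operators are HPP-narrow by Lemma~\ref{basic}. Since
$\gamma_N(E)\to\infty$, Theorem~\ref{main}(b) applies at each step of the
iteration.
\end{proof}

\section{Optimality and the space $\Zyg$}

We shall construct a single series on $L_1$ which shows that
Theorem~\ref{main} is sharp on all r.i.\ spaces at once. For a real function
$x$ on a subset of $\mathbb R$ put
\[
V(x)=\sup\frac1{\sqrt N}\sum_{j=1}^N|x(b_j)-x(a_j)|.
\]
The supremum is over all $N$ and all
$a_1\le b_1\le a_2\le\dots\le a_N\le b_N$ in the domain of $x$. The functional
$V$ is subadditive, it is dominated by the total variation, and it does not
increase when $x$ is composed with a nondecreasing map. For $g\in L_1$ define
\[
v(g)(t)=V\bigl((\EE_ng(t))_{n\ge0}\bigr).
\]

The next lemma is a form of the known Besov regularity of Brownian paths; see
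\cite{Roy}.

\begin{lemma}\label{bm}
Let $W$ be a standard Brownian motion. Almost surely, $V(W|_{[0,a]})<\infty$
for all $a>0$.
\end{lemma}

\begin{proof}
By scaling it suffices to take $a=1$. We use the L\'evy--Ciesielski expansion
\[
W(t)=\xi t+\sum_{l\ge0}\sum_{i=1}^{2^l}\xi_{l,i}\Delta_{l,i}(t),
\]
which almost surely converges uniformly. Here the coefficients are independent
standard Gaussian variables, and $\Delta_{l,i}$ is a tent function of total
variation $2^{-l/2}$ over the $i$th dyadic interval of length $2^{-l}$. The
variable $2^{-l}\sum_i\xi_{l,i}^4$ has mean $3$ and variance $O(2^{-l})$. By
Chebyshev's inequality and the Borel--Cantelli lemma,
$\Xi=\sup_l2^{-l}\sum_i\xi_{l,i}^4$ is almost surely finite.

Fix $a_1\le b_1\le\dots\le b_N$. At most $k_l=\min\{2^l,2N\}$ tents of level
$l$ are nonzero at one of these points. By H\"older's inequality, level $l$
contributes at most $2^{-l/2}k_l^{3/4}(2^l\Xi)^{1/4}$ to the sum of the
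increments. Thus
\[
\sum_{j=1}^N|W(b_j)-W(a_j)|\le|\xi|+\Xi^{1/4}
\Bigl(\sum_{2^l\le2N}2^{l/2}+(2N)^{3/4}\sum_{2^l>2N}2^{-l/4}\Bigr).
\]
The expression in parentheses is $O(\sqrt N)$.
\end{proof}

We pass to martingales by Skorokhod embedding, a method familiar from
L\'epingle's work on variation inequalities \cite{Lep}.

\begin{lemma}\label{norming}
There is a constant $K$ such that for every sign $f$ on $[0,1]$ the set
\[
\mathcal G=\Bigl\{g:\ |g|\le1,\ \int g\,d\mu=0,\ s(g)\le K,\ v(g)\le K\Bigr\}
\]
contains a function $g$ with $\int fg\,d\mu\ge1/2$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the first time at which $|W|=1$. By Lemma~\ref{bm} there is
$K_0\ge2$ such that $V(W|_{[0,\zeta]})>K_0$ has probability at most $1/4$. We
take $K=K_0+1$.

Let $f$ be a sign on $[0,1]$ and $M_n=\EE_nf$. Then $M_0=0$ and
$d_nf=c_n(\rho_1,\dots,\rho_{n-1})\rho_n$ for some functions $c_n$. Since $M_n$
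takes both values $M_{n-1}\pm c_n$, we have
\begin{equation}\label{room}
|M_{n-1}|+|c_n|\le1 .
\end{equation}
Define stopping times $0=\zeta_0\le\zeta_1\le\dots$ and variables
$\delta_n=\pm1$ recursively. With $c=c_n(\delta_1,\dots,\delta_{n-1})$, let
\[
\zeta_n=\inf\{t\ge\zeta_{n-1}:|W(t)-W(\zeta_{n-1})|=|c|\},\qquad
W(\zeta_n)-W(\zeta_{n-1})=c\,\delta_n .
\]
If $c=0$, determine $\delta_n$ by an independent fair coin. By the strong
Markov property the $\delta_n$ are independent and symmetric, so
$(W(\zeta_n))$ has the same law as $(M_n)$. By \eqref{room}, $|W|<1$ on each
interval $[\zeta_{n-1},\zeta_n)$, whence $\zeta_n\le\zeta$ for all $n$. It
follows that $\mu\{v(f)>K_0\}\le1/4$. Also $\mu\{s(f)>K_0\}\le1/4$, because
$\int s(f)^2\,d\mu=1$.

Let $\sigma$ be the first $n$ for which $s(M_n)>K_0$ or $v(M_n)>K_0$. This is a
stopping time, and $\mu\{\sigma=\infty\}\ge1/2$. Put $g=M_\sigma$, where
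$M_\infty=f$. Then $|g|\le1$, $\int g\,d\mu=0$ and
$d_ng=\chi_{\{\sigma\ge n\}}d_nf$. The increment at time $\sigma$ has modulus
at most $1$ by \eqref{room}, so it adds at most $1$ to $s$ and to $v$. Thus
$g\in\mathcal G$. Finally, orthogonality of martingale differences gives
\[
\int fg\,d\mu=\int g^2\,d\mu\ge\mu\{\sigma=\infty\}\ge\frac12. \qedhere
\]
\end{proof}

\begin{thm}\label{sharp}
There are a Banach space $X$, a constant $C$ and finite-rank operators
$T_n\in\LL(L_1,X)$ with the following properties.

{\rm(a)} The series $T=\sum_nT_n$ converges pointwise in norm, and
$\|Tf\|\ge1/2$ for every sign $f$ on $[0,1]$.

{\rm(b)} For every r.i.\ space $E$, all finite intervals $I_1<\dots<I_N$ and
all $\theta\in\{-1,1\}^N$,
\[
\Bigl\|\sum_{j=1}^N\theta_jT_{I_j}\Bigr\|_{\LL(E,X)}\le C\gamma_N(E).
\]
\end{thm}

\begin{proof}
Let $X=\ell_\infty(\mathcal G)$, $Tf=(\int fg\,d\mu)_{g\in\mathcal G}$ and
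$T_n=Td_n$. Then $\|T\|\le1$ on $L_1$. Since $T\EE_0=0$, the partial sums are
the operators $T\EE_n$, which converge pointwise to $T$. Together with
Lemma~\ref{norming} this proves (a).

The coordinate of $\sum_j\theta_jT_{I_j}f$ at $g\in\mathcal G$ equals
$\int fG\,d\mu$, where
\[
G=\sum_{j=1}^N\theta_j\sum_{n\in I_j}d_ng .
\]
We have $|G|\le\sqrt N\,v(g)\le K\sqrt N$ and $s(G)\le s(g)\le K$.
Lemma~\ref{subg} gives $G^*\le K\psi_N$. By Lemma~\ref{gamma}, (b) holds with
$C=128K$.
\end{proof}

Narrowness depends only on the values of an operator on signs. So a finite-rank
operator that is bounded on $L_1$ is HPP-narrow on every r.i.\ space, including
$L_\infty$.

\begin{cor}\label{rates}
For an r.i.\ space $E$ and positive numbers $\omega_N$, the following are
equivalent.

{\rm(i)} $\liminf_N\omega_N/\gamma_N(E)=0$.

{\rm(ii)} Every pointwise convergent series of HPP-narrow operators on $E$ with
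$u_N=O(\omega_N)$ has an HPP-narrow sum.
\end{cor}

\begin{proof}
Theorem~\ref{main} shows that (i) implies (ii). If (i) fails, then
$\gamma_N(E)=O(\omega_N)$, and the series of Theorem~\ref{sharp}, restricted to
$E$, violates (ii).
\end{proof}

For unconditionally convergent series we arrive at the following
characterisation.

\begin{thm}\label{char}
For an r.i.\ space $E$ on $[0,1]$ the following are equivalent.

{\rm(i)} $E\not\subset\Zyg$.

{\rm(ii)} Every pointwise unconditionally convergent series of HPP-narrow
operators on $E$ has an HPP-narrow sum.

{\rm(iii)} Every pointwise unconditionally convergent series of operators on
$E$ with infinitely many PP-narrow partial sums has a PP-narrow sum.

{\rm(iv)} Every operator from $E$ to a space with an unconditional basis is
PP-narrow.
\end{thm}

\begin{proof}
Assume (i). Then $\gamma_N(E)\to\infty$, and Theorem~\ref{main} yields (ii) and
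(iii). If $X$ has an unconditional basis, then $\LL(E,X)=\unc(\KK(E,X))$, so
(iv) follows from Corollary~\ref{iter}.

For the converse implications, let $Y$ be the completion of the space of dyadic
step functions of mean zero under the norm
\[
\|f\|_Y=\sup\Bigl\{\Bigl|\int fg\,d\mu\Bigr|:\ g\in L_2,\ \int g\,d\mu=0,\
s(g)\le1\Bigr\}.
\]
Changing the signs of the Haar coefficients of $g$ does not affect $s(g)$.
Hence the nonconstant Haar functions form a $1$-unconditional basis of $Y$. For
a dyadic step function $f$ put $Uf=f-\EE_0f$. By Lemma~\ref{subg},
$\|Uf\|_Y\le\int_0^1f^*\psi\,dt$, so $U$ extends to a bounded operator from
$\Zyg$ to $Y$.

By continuity, $K\|Uf\|_Y\ge|\int fg\,d\mu|$ for all $f\in\Zyg$ and
$g\in\mathcal G$. Lemma~\ref{norming} shows that $\|Uf\|_Y\ge1/(2K)$ for every
sign $f$ on $[0,1]$. Again by continuity, the coordinates of $Uf$ are the Haar
coefficients of $f$, so $U=\sum_nUd_n$ pointwise unconditionally. The terms and
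the partial sums of this series have finite rank and are bounded on $L_1$, so
they are HPP-narrow. If $E\subset\Zyg$, the restriction of $U$ to $E$ therefore
violates (ii), (iii) and (iv).
\end{proof}

\section{Unconditional sums on spaces with the Daugavet property}

A Banach space $Z$ has the \emph{Daugavet property} if $\|\Id+T\|=1+\|T\|$ for
all rank-one operators $T$ on $Z$. The space $L_1$ is an example. By
\cite{KSSW}, no embedding of such a space belongs to $\unc(\KK(Z,X))$.
Question~(4) of \cite{KKW} asks whether the identity can be reached by
iterating the operation $\unc$. We show that two steps suffice, so that
Corollary~\ref{iter} has no analogue for this class of spaces.

Daugavet spaces have been built by successive extensions before; see
\cite{KW}, which rests on work of Bourgain and Rosenthal, and \cite{Ham}. Also
related is the discovery by L\~oo and Perreau \cite{LP} of convex sets with
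Daugavet-type geometry in a space with an unconditional basis. The point of the
construction below is that a fixed semigroup of diagonal operators remains
contractive at every step.

Let
\[
\Gamma=\{(t,n,i)\in\N^3:\ n\le t,\ i\le t\},
\]
and let $e_{t,n,i}$ be the unit vectors of $c_{00}(\Gamma)$. Denote by $F_t$
the span of those whose first index is at most $t$, with $F_0=\{0\}$. Let
$\Gamma_n$ be the set of triples whose second index is $n$. Write $\pi_A$ for
the coordinate projection associated with $A\subset\Gamma$, and put
$P_n=\pi_{\Gamma_n}$. The operators
\[
\sum_n\theta_nP_n\quad(\theta_n=\pm1)\qquad\text{and}\qquad
\pm\pi_A\quad(A\subset\Gamma_n,\ n\in\N)
\]
form a semigroup $\mathcal S$ which contains $\pm\Id$.

Fix vectors $x_t\in F_{t-1}$ such that every vector of $c_{00}(\Gamma)$ with
rational coordinates occurs infinitely often among them. We define sets
$B_t\subset F_t$, starting with $B_0=\{0\}$. Given $B_{t-1}$, let $y_t=x_t$ if
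$x_t\in B_{t-1}$, and $y_t=0$ otherwise. Put
\[
z_{t,i}=y_t+\sum_{n=1}^te_{t,n,i}\quad(i\le t),\qquad
w_t=\frac12\sum_{i=1}^t(z_{t,i}-y_t),
\]
\[
B_t=\conv\bigl(B_{t-1}\cup\{\Theta z_{t,i},\ \Theta w_t:\
\Theta\in\mathcal S,\ i\le t\}\bigr).
\]
By induction, $B_t$ is a symmetric $\mathcal S$-invariant polytope containing
all the unit vectors of $F_t$. It is therefore the unit ball of a norm on
$F_t$. The coordinate projection onto $F_{t-1}$ sends $\Theta z_{t,i}$ to
$\Theta y_t\in B_{t-1}$ and $\Theta w_t$ to $0$. Hence
$B_t\cap F_{t-1}=B_{t-1}$, and these norms fit together to give a norm on
$c_{00}(\Gamma)$. Let $Z$ be the completion. All members of $\mathcal S$ extend
to contractions on $Z$.

\begin{lemma}\label{orth}
If $x\in F_{t-1}$ and $i\le t$, then $\|x+z_{t,i}\|=\|x\|+1$.
\end{lemma}

\begin{proof}
Write $z=z_{t,i}$; clearly $\|z\|\le1$. Take a functional $x^*$ on $F_{t-1}$ of
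norm at most $1$ with $x^*(x)=\|x\|$. Extend it to $F_t$ by
\[
x^*(e_{t,n,i})=-x^*(P_ny_t)\ \ (n<t),\qquad x^*(e_{t,t,i})=1,\qquad
x^*(e_{t,n,k})=0\ \ (k\ne i).
\]
Since $P_ny_t=0$ for $n\ge t$, we have
\begin{equation}\label{colour}
x^*(P_tz)=1,\qquad x^*(P_nz)=0\quad(n\ne t).
\end{equation}
In particular $x^*(x+z)=\|x\|+1$. It remains to check that $|x^*|\le1$ on the
new generators of $B_t$.

We begin with $\Theta z$. If $\Theta=\sum\theta_nP_n$, then
$x^*(\Theta z)=\theta_t$ by \eqref{colour}. Next let $A\subset\Gamma_n$. For
$n\ge t$ the vector $\pi_Az$ is $0$ or $e_{t,t,i}$. For $n<t$ and
$(t,n,i)\notin A$ we have $\pi_Az=\pi_Ay_t\in B_{t-1}$. For $n<t$ and
$(t,n,i)\in A$ we have
\[
\pi_Az=P_nz-\pi_{\Gamma_n\setminus A}\,y_t,
\]
where $x^*$ vanishes on the first term and the second belongs to $B_{t-1}$.
Thus $|x^*(\Theta z)|\le1$ for all $\Theta\in\mathcal S$.

For $k\ne i$ we have $x^*(\Theta z_{t,k})=x^*(\Theta y_t)\in[-1,1]$. It follows
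that also
\[
x^*(\Theta w_t)=\tfrac12\bigl(x^*(\Theta z)-x^*(\Theta y_t)\bigr)\in[-1,1].
\qedhere
\]
\end{proof}

\begin{thm}\label{daug}
The space $Z$ has the Daugavet property. It has a $1$-unconditional Schauder
decomposition into subspaces each of which has an unconditional basis with
suppression constant $1$. In particular,
\[
\Id\in\unc(\unc(\KK(Z,Z))).
\]
\end{thm}

\begin{proof}
The members of $\mathcal S$ are contractions and $c_{00}(\Gamma)$ is dense in
$Z$. Hence the series
\[
\Id=\sum_nP_n,\qquad P_n=\sum_{\nu\in\Gamma_n}\pi_{\{\nu\}}
\]
converge pointwise unconditionally, with the stated constants.

Let $x\in Z$, $z^*\in Z^*$, $\|z^*\|=1$ and $\eps>0$. Choose
$y\in c_{00}(\Gamma)$ with rational coordinates such that $\|y\|\le1$ and
$z^*(y)>1-\eps$. Then $y_t=y$ for infinitely many $t$. Take such a $t$ with
$2/t<\eps$ and $\dist(x,F_{t-1})<\eps$. Since
\[
\Bigl\|\frac1t\sum_{i=1}^tz_{t,i}-y\Bigr\|=\frac2t\|w_t\|<\eps,
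\]
some $z=z_{t,i}$ satisfies $z^*(z)>1-2\eps$. By Lemma~\ref{orth}, $\|z\|=1$ and
\[
\|z+z^*(z)x\|\ge\|z+x\|-2\eps\|x\|\ge(1-2\eps)(1+\|x\|).
\]
Letting $\eps\to0$ we obtain $\|\Id+z^*\otimes x\|=1+\|x\|$.
\end{proof}

On spaces with the Daugavet property there is a different notion of
\emph{narrow operator}, introduced in \cite{KSW}. Let $Y$ be such a space, with
unit ball $B_Y$ and unit sphere $S_Y$. For $U\in\LL(Y,X)$, $x,y\in S_Y$ and
$\eps>0$ put
\[
H(U;x,y,\eps)=\{z\in B_Y:\ \|x+z\|>2-\eps,\ \|U(y-z)\|<\eps\}.
\]
By \cite[Proposition~3.11]{KSW}, $U$ is narrow if and only if, for all $x,y$
and $\eps$, this set meets every slice of $B_Y$ containing $y$. By the
Hahn--Banach theorem, this is equivalent to
\begin{equation}\label{narrow}
y\in\overline{\conv}\,H(U;x,y,\eps)\qquad(x,y\in S_Y,\ \eps>0).
\end{equation}

Finite-rank operators are narrow, and narrow operators $U\colon Y\to Y$ satisfy
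$\|\Id\pm U\|=1+\|U\|$; see \cite{KSW}. On our space $Z$ we have
$\|\Id-P_1\|=1$. So $P_1$ is a pointwise unconditional sum of rank-one
operators which is not narrow. Question~(5) of \cite{KKW} asks whether
unconditional sums preserve narrowness when the narrow operators form a linear
space. For separable spaces they do. The proof develops the idea, used in
\cite{PP} for the Haar expansion, of splitting an unconditional series into two
narrow parts.

\begin{prop}\label{baire}
Let $Y$ be a separable space with the Daugavet property, and let
$T=\sum_nT_n$ converge pointwise unconditionally in $\LL(Y,X)$. If all finite
subsums are narrow, then $T$ is a sum of two narrow operators. Hence, if the
narrow operators from $Y$ to $X$ form a linear space, this space is stable
under pointwise unconditional sums.
\end{prop}

\begin{proof}
Let $Q$ be a countable dense subset of $S_Y$. We claim that $U$ is narrow if
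and only if
\begin{equation}\label{count}
\dist\bigl(y,\conv H(U;x,y,1/k)\bigr)<1/k\qquad(x,y\in Q,\ k\in\N).
\end{equation}
Necessity is clear from \eqref{narrow}. Conversely, let $x,y\in S_Y$ and
$\eps>0$. For $k>(2+\|U\|)/\eps$ choose $x',y'\in Q$ within $1/k$ of $x,y$.
Then $H(U;x',y',1/k)\subset H(U;x,y,\eps)$, so $y$ is within $2/k$ of the
convex hull of the latter set. Letting $k\to\infty$ gives \eqref{narrow}.

Each of the countably many conditions in \eqref{count} is witnessed by finitely
many vectors $z$. It therefore defines an open set of operators in the strong
operator topology. By unconditional convergence, the map
$A\mapsto T_A=\sum_{n\in A}T_n$ is continuous from the Cantor space of subsets
of $\N$ to this topology. So $\{A:T_A\text{ is narrow}\}$ is a $G_\delta$ set.
It is dense because it contains the finite sets. Complementation is a
homeomorphism of the Cantor space, and Baire's theorem yields a set $A$ for
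which both $T_A$ and $T_{\N\setminus A}$ are narrow. Their sum is $T$.
\end{proof}

\section{Questions}

(1) On which K\"othe function spaces are HPP-narrow operators stable under
pointwise unconditional sums? The proof of Lemma~\ref{ave} depends on
rearrangement invariance.

(2) Is the last assertion of Proposition~\ref{baire} true without
separability? This is the part of Question~(5) of \cite{KKW} that we have not
settled.

(3) Given $k\ge3$, is there a space with the Daugavet property whose identity
is obtained from the compact operators by $k$ applications of $\unc$, but not
by fewer?

\end{document}
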